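\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A short proof of the existence of torsion-low maximal isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan proved that an area preserving surface homeomorphism isotopic to the identity admits a torsion-low maximal isotopy. We give a short proof of this theorem and of its relative version, with no restriction on the oriented surface, on its total area or on the set of fixed points. The main step concerns the plane: if an identity isotopy fixes two points, then two applications of a winding number lemma produce a fixed point at which its class is torsion-low. Local rotation sets, blow-ups, prime ends and index computations are not needed.
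\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Area preserving homeomorphism, Maximal isotopy, Transverse foliation, Torsion-low isotopy, Linking number.

\section{Introduction and definitions}

This article is about the choice of a maximal isotopy for an area preserving homeomorphism of a surface. Maximal isotopies \cite{Jaulent,BCLR} and the foliations that Le Calvez associates to them \cite{LC05} are now basic tools of surface dynamics; they underlie, for instance, forcing theory \cite{LT}. A homeomorphism usually has many maximal isotopies. Yan \cite{Yan} singled out the \emph{torsion-low} ones, which, roughly speaking, make at most one turn around each of their fixed points, and proved that they always exist. For non-degenerate Hamiltonian diffeomorphisms of closed surfaces, Connery-Grigg \cite{CG} recovered the corresponding foliations from Floer theory. In the general case, the only proof we know of is that of \cite{Yan}. Our purpose is to give a simpler one.

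Let us recall the definitions. Throughout, $M$ is a connected oriented surface without boundary. An \emph{area} is a Borel measure without atoms, finite on compact sets and positive on non-empty open sets. An \emph{identity isotopy} of a homeomorphism $f$ of $M$ is a path of homeomorphisms $I=(f_t)_{t\in[0,1]}$ from the identity to $f$. The \emph{trajectory} of $z$ is the path $t\mapsto f_t(z)$, and $\Fix(I)$ is the set of points with constant trajectory. The isotopy is \emph{maximal} if no point of $\Fix(f)\setminus\Fix(I)$ has a trajectory that is contractible in $M\setminus\Fix(I)$. A \emph{transverse foliation} of $I$ is an oriented topological foliation of $M\setminus\Fix(I)$ such that every trajectory in this set is homotopic there, with fixed ends, to a \emph{positively transverse} path, that is, a path which locally crosses the leaves from left to right. The points of $\Fix(I)$ are its \emph{singularities}. A \emph{sink} (resp.\ \emph{source}) is an isolated singularity near which the foliation is homeomorphic to the radial foliation oriented inwards (resp.\ outwards).

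A \emph{local isotopy} of $f$ at a fixed point $z$ is a continuous family of local homeomorphisms fixing $z$, from the identity to $f$. Let $J_z$ be the loop of rotations making one positive turn about $z$. Given two local isotopies $I,I'$, there is a unique integer $k$ such that $I'$ is locally homotopic to $J_z^kI$. We write $I'\sim J_z^kI$, and $I'>I$ when $k>0$. A foliation of a punctured neighborhood of $z$ is \emph{locally transverse} to $I$ if, for every small neighborhood $U$ of $z$, the trajectory of every point $a\neq z$ close enough to $z$ is homotopic in $U\setminus\{z\}$, with fixed ends, to a positively transverse path. The local isotopy $I$ has \emph{positive} (resp.\ \emph{negative}) \emph{rotation type} if $z$ is a sink (resp.\ source) of some locally transverse foliation. We call $I$ \emph{accumulated} if $z$ is a limit of other fixed points of $f$ whose trajectories do not wind around $z$. All these notions depend only on the local homotopy class of $I$.

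\begin{definition}[\cite{Yan}]
A local isotopy $I$ is \emph{torsion-low} if
\begin{itemize}
\item[-] each $I'>I$ is accumulated or has positive rotation type;
\item[-] each $I'<I$ is accumulated or has negative rotation type.
\end{itemize}
An identity isotopy $I$ is \emph{torsion-low} if this holds at all points of $\Fix(I)$.
\end{definition}

\begin{theorem}[{Yan \cite[Theorem 1.6]{Yan}}]\label{T:main}
Every area preserving homeomorphism of $M$ that is isotopic to the identity has a torsion-low maximal isotopy.
\end{theorem}

As in \cite{Yan}, Zorn's lemma reduces the problem to adding one torsion-low point to a set fixed by an isotopy. Yan does this by contradiction. A point that is not torsion-low is exchanged for two other points, the exchange is repeated until an infinite set is reached, and this set is shown to have a new accumulation point. The exchange requires control of the rotation at infinity in a universal cover. Together with the local theory, this calls on local rotation sets, blow-ups, the classification of germs with empty rotation set, Lefschetz indices and prime ends.

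We will find the new point directly, with no iteration and no study of infinity. An identity isotopy $I$ of a homeomorphism of the plane determines a linking number $L_I(x,w)$ for any two fixed points, and a class $I_w$ of local isotopies at each fixed point $w$, whether or not $I$ fixes $w$ (see Section~\ref{S:linking}). The heart of the paper is the following statement.

\begin{proposition}\label{P:plane}
Let $I$ be an identity isotopy of an area preserving homeomorphism $f$ of the plane, and suppose that $I$ fixes two distinct points $x$ and $y$. Then there exists $w\in\Fix(f)$ such that $I_w$ is torsion-low, and such that $w=x$ or $L_I(x,w)\neq0$.
\end{proposition}

In the application, $y$ is simply a second lift of a fixed point to a universal cover, or a point outside an invariant disk.

Several ideas come from \cite{Yan}: the use of Zorn's lemma, the passage to a universal cover, the search for a sink or a source after twisting the isotopy by one turn, and the comparison of two consecutive classes on the sphere. The linking number computation that ends the proof of \cite[Lemma 5.10]{Yan} is the closest relative of our Lemma~\ref{L:winding}~ii). The winding function of a transverse loop is a standard tool of Le Calvez's theory \cite{LC05}, also used in \cite{Yan}. The long orbit segments in Lemma~\ref{L:monotone} are those with which Le Roux defines the local rotation set \cite{LR}. No result of \cite{Yan} is assumed.

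Section~\ref{S:prelim} states the results we quote. Section~\ref{S:local} gives criteria for a local isotopy to be torsion-low. We prove Proposition~\ref{P:plane} in Section~\ref{S:plane} and Theorem~\ref{T:main} in Section~\ref{S:existence}. Section~\ref{S:examples} illustrates Proposition~\ref{P:plane}.

\section{Preliminaries}\label{S:prelim}

\subsection{Unlinked sets and maximal isotopies}

Let $f$ be a homeomorphism of $M$ isotopic to the identity. A set is \emph{unlinked} if it is contained in $\Fix(I)$ for some identity isotopy $I$ of $f$. Let $\I$ be the set of pairs $(X,I)$, where $I$ is an identity isotopy of $f$ and $X$ is a closed subset of $\Fix(I)$. The pair $(Y,I')$ is an \emph{extension} of $(X,I)$ if $X\subset Y$ and if the trajectories along $I$ and $I'$ of each point of $M\setminus X$ are homotopic in $M\setminus X$, with fixed ends. This defines a preorder on $\I$. We use the following results of B\'eguin, Crovisier and Le Roux.

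\begin{proposition}[{\cite[Theorem 1, Corollaries 1.3 and 2.9, Lemma A.8]{BCLR}}]\label{P:BCLR}
\leavevmode
\begin{itemize}
\item[i)] If all finite subsets of a set are unlinked, then so is its closure.
\item[ii)] Every $(X,I)\in\I$ has an extension $(\Fix(I'),I')$ where $I'$ is a maximal isotopy.
\item[iii)] If $(X,I),(Y,I')\in\I$, $X\subset Y$ and $\#X\geq3$, then $(Y,I')$ is an extension of $(X,I)$.
\item[iv)] Let $(X,I)\in\I$, and let $w\in\Fix(f)\setminus X$ have a trajectory that is contractible in $M\setminus X$. Then $I$ is homotopic, among the identity isotopies of $f$ that fix $X$, to an isotopy $I'$ that also fixes $w$. In particular $(X\cup\{w\},I')$ is an extension of $(X,I)$.
\end{itemize}
\end{proposition}

Assertion iv) is the homotopy lifting property of the fibration $h\mapsto h(w)$.

\subsection{Linking numbers in the plane}\label{S:linking}

Let $I=(f_t)$ be an identity isotopy of a homeomorphism $f$ of the plane $\mathbb{C}$. For $a\neq b$, let $L_I(a,b)$ be the variation of the argument of $f_t(b)-f_t(a)$ for $t\in[0,1]$, counted in turns. The function $L_I$ is continuous and symmetric, and vanishes on pairs of points of $\Fix(I)$. If $a\in\Fix(I)$ and $b\in\Fix(f)$, then $L_I(a,b)$ is the winding number about $a$ of the trajectory of $b$.

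If $I'$ is another identity isotopy of $f$, then $L_{I'}-L_I$ is continuous and integer valued on a connected space, so it is a constant $k$. This constant is zero if $I$ and $I'$ are homotopic. At any point $z$ fixed by both isotopies, $I'\sim J_z^kI$. Moreover:
\begin{equation}\label{E:choice}
\begin{gathered}
\text{for all $z\in\Fix(f)$ and $k\in\mathbb{Z}$, there is a maximal isotopy $I'$}\\
\text{such that $z\in\Fix(I')$ and $L_{I'}=L_I+k$.}
\end{gathered}
\end{equation}
Indeed, apply Proposition~\ref{P:BCLR}~ii) to $\{z\}$ and to the isotopy $a\mapsto z+e^{2\pi ikt}(f_t(a)-f_t(z))$.

We denote by $I_z$ the local class at $z$ of the isotopies $I'$ that fix $z$ and satisfy $L_{I'}=L_I$. Thus an isotopy $I'$ with $L_{I'}=L_I+k$ represents $J_w^kI_w$ at \emph{every} $w\in\Fix(I')$.

\subsection{Dynamics of transverse foliations}

The next theorem is due to Le Calvez: see \cite{LC05} for the first assertion, and \cite[Proposition 3.4]{LC08} for the second one, which is also recalled in \cite[Section 2.5]{CT}.

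\begin{theorem}\label{T:LC}
Every maximal isotopy $I$ has a transverse foliation. When $M$ is a plane, such a foliation is locally transverse to $I$ at each isolated singularity.
\end{theorem}

Consider an oriented foliation of the plane or of the sphere, with a closed set of singularities. A leaf \emph{starts} (resp.\ \emph{ends}) at a singularity $z$ if it converges to $z$ in the past (resp.\ future). A \emph{cycle} is a closed leaf, or a simple closed curve made of finitely many singularities and coherently oriented leaves. We need two facts from Poincar\'e--Bendixson theory (for the second one, see \cite[Appendix B]{LR}).
\begin{itemize}
\item[(PB1)] If a leaf lies in a compact set containing finitely many singularities, then it ends at a singularity or its $\omega$-limit set contains a cycle.
\item[(PB2)] If $z$ is an isolated singularity, then $z$ is a sink or a source, or every neighborhood of $z$ contains a closed leaf, or some leaf starts at $z$ and some leaf ends at $z$.
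\end{itemize}

\begin{lemma}\label{L:gradient}
Let $f$ be an area preserving homeomorphism of the plane or of the sphere, and $\F$ a transverse foliation of a maximal isotopy of $f$.
\begin{itemize}
\item[i)] An isolated singularity at which no leaf starts is a sink.
\item[ii)] Let $K$ be a compact set and $Z$ the set of singularities in $K$. Suppose that $Z$ is non-empty and consists of isolated singularities, and that all the leaves starting in $Z$ lie in $K$. Then these leaves end in $Z$, and $Z$ contains a sink.
\end{itemize}
\end{lemma}

\begin{proof}
There is no cycle. Otherwise, a cycle would bound a compact disk $\Delta$ whose boundary is crossed by positively transverse paths in one direction only. Then $f$ or $f^{-1}$ would send $\Delta$ into itself, and the non-singular points of $\partial\Delta$ into the interior. The image of $\Delta$ would be a proper compact subset of $\Delta$, and so would have smaller area.

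Assertion i) now follows from (PB2). In ii), the set $Z$ is finite, so the leaves starting in $Z$ end in $Z$ by (PB1). Follow such leaves one after the other. As there is no cycle, no singularity is visited twice. So we reach a point of $Z$ at which no leaf starts, and it is a sink.
\end{proof}

Reversing the orientations of the surface and of the leaves preserves positive transversality. It exchanges sinks with sources, $J_z$ with $J_z^{-1}$ and $L_I$ with $-L_I$, and it preserves the torsion-low property. So each of our statements has a \emph{mirror version}, which we use freely. For example, on the sphere, Lemma~\ref{L:gradient}~ii) and its mirror version give:
\begin{equation}\label{E:sphere}
\text{if the singular set of $\F$ is finite and non-empty, it contains a sink and a source.}
\end{equation}

\section{The local rotation type}\label{S:local}

In this section and the next one, $f$ is an area preserving homeomorphism of the plane, isotopic to the identity. Fix $z\in\Fix(f)$. We call a local isotopy at $z$ \emph{weakly positive} (resp.\ \emph{weakly negative}) if it is accumulated, or if some locally transverse foliation has a leaf that ends (resp.\ starts) at $z$. Positive rotation type implies weak positivity.

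\begin{lemma}\label{L:read}
Let $I$ be a maximal isotopy fixing $z$, and $\F$ a transverse foliation of $I$. If $z$ is a sink of $\F$, then $I$ has positive rotation type at $z$. If not, $I$ is weakly negative at $z$. Consequently, every local isotopy at $z$ has positive rotation type or is weakly negative.
\end{lemma}

\begin{proof}
If $z$ is not isolated in $\Fix(I)$, then $I$ is accumulated. Otherwise apply Theorem~\ref{T:LC} and Lemma~\ref{L:gradient}~i). The last assertion holds because, by \eqref{E:choice}, every local class is represented by a maximal isotopy.
\end{proof}

\begin{lemma}\label{L:monotone}
Let $I<I'$ be local isotopies at $z$, with $I$ weakly positive. Then no foliation locally transverse to $I'$ has a leaf that starts at $z$. Consequently, $I'$ is accumulated or has positive rotation type.
\end{lemma}

\begin{proof}
The second assertion follows from the first one and Lemma~\ref{L:read}. For $a\ne z$ close to $z$, let $\theta(a)$ and $\theta'(a)$ be the variations, in turns, of the angle about $z$ along the trajectories of $a$ under $I$ and $I'$. Near $z$ we have $\theta'\geq\theta+1$.

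Suppose that a foliation locally transverse to $I'$ has a leaf starting at $z$. Let $U$ be a small round open disk centered at $z$, and $\gamma$ the part of the leaf that precedes its first point on $\partial U$. Choose a continuous determination $\varphi'$ of the angle on the simply connected set $U\setminus(\gamma\cup\{z\})$, and extend it to $\gamma$ by its limit from one side. This function is locally bounded on $U\setminus\{z\}$. A positively transverse path crosses $\gamma$ only clockwise, and $\varphi'$ jumps by $+1$ at each crossing. Hence
\[
\theta'\leq\varphi'\circ f-\varphi'\quad\text{near $z$.}
\]
In particular $\theta\leq-1$ at the fixed points near $z$, so $I$ is not accumulated. Therefore some foliation locally transverse to $I$ has a leaf ending at $z$. In the same way, this leaf gives a locally bounded function $\varphi$ such that $\theta\geq\varphi\circ f-\varphi$ near $z$. Put $\psi=\varphi'-\varphi$. For a small closed disk $V$ centered at $z$,
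\begin{equation}\label{E:psi}
\psi\circ f\geq\psi+1\quad\text{on } V\setminus\{z\}.
\end{equation}

The set $V^+=\bigcap_{n\geq0}f^{-n}(V)$ has finite area and is mapped into itself. By \eqref{E:psi} and the local boundedness of $\psi$, its only recurrent point is $z$. So it has zero area, by Poincar\'e's recurrence theorem. The same holds for $f^{-1}$. Thus there are points $a$ arbitrarily close to $z$ whose orbit leaves $V$ both in the past and in the future. Let $b,f(b),\dots,f^n(b)$ be the maximal orbit segment through $a$ that lies in $V$. Its ends belong to $V\setminus(f(V)\cap f^{-1}(V))$. This set is relatively compact in $V\setminus\{z\}$, so $|\psi|$ is bounded on it by a constant $C$. Then \eqref{E:psi} gives $n\leq 2C$. But $n\to\infty$ as $a\to z$, a contradiction.
\end{proof}

Lemma~\ref{L:monotone} and its mirror version give at once the following criteria.

\begin{proposition}\label{P:criteria}
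A local isotopy $I$ at $z$ is torsion-low in each of these cases:
\begin{itemize}
\item[a)] $I$ is both weakly positive and weakly negative (for instance, $I$ is accumulated);
\item[b)] $I$ is weakly positive, and $J_z^{-1}I$ is accumulated or has negative rotation type;
\item[c)] $I$ is weakly negative, and $J_zI$ is accumulated or has positive rotation type.
\end{itemize}
\end{proposition}

\section{Torsion-low fixed points in the plane}\label{S:plane}

The idea of the next lemma is that the region around which a fixed point winds positively is bounded and traps the leaves. So it should contain a sink, and if it also contains a source, it should contain a saddle.

\begin{lemma}\label{L:winding}
Let $I$ be a maximal isotopy of $f$ with transverse foliation $\F$. Given a point $y\in\Fix(f)\setminus\Fix(I)$, put
\[
Z=\{s\in\Fix(I): L_I(s,y)>0\}.
\]
\begin{itemize}
\item[i)] If $Z$ is not empty, it contains a sink or a non-isolated singularity.
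\item[ii)] If $Z$ contains a source, it contains a singularity that is neither a sink nor a source.
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that all the singularities in $Z$ are isolated, since otherwise both conclusions hold. Let $\Gamma$ be a positively transverse loop homotopic to the trajectory of $y$ in the complement of $\Fix(I)$. For $a\notin\Gamma$, let $\delta(a)$ be the winding number of $\Gamma$ about $a$. The set $K=\Gamma\cup\{\delta>0\}$ is compact, and the singularities it contains are the points of $Z$. A leaf can cross $\Gamma$ only from the right of $\Gamma$ to its left, so $\delta$ is non-decreasing along each leaf. Hence the leaves starting in $Z$ lie in $K$. By Lemma~\ref{L:gradient}~ii), they end in $Z$, and $Z$ contains a sink. This proves i).

Let $u\in Z$ be a source, and $C$ a small circle about $u$ whose points all lie on leaves starting at $u$. These leaves end at points of $Z$, which cannot be sources. Suppose that they all end at sinks. The basins of the sinks are open and disjoint, and $C$ is connected, so they all end at the same sink $s$. By sliding $C$ along the leaves, we deform it in the complement of $u$ to a loop contained in a small disk about $s$. This is impossible, since $C$ winds once about $u$. This proves ii).
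\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:plane}]
By Lemma~\ref{L:read}, $I_x$ is weakly positive or weakly negative. By symmetry we suppose that it is weakly positive.

Using \eqref{E:choice}, choose a maximal isotopy $I'$ that fixes $x$ and satisfies $L_{I'}=L_I-1$, and a transverse foliation $\F'$. We have $L_{I'}(x,y)=-1$. By the mirror version of Lemma~\ref{L:winding}~i), $\F'$ has a source or a non-isolated singularity $u$. So $J_u^{-1}I_u$ has negative rotation type or is accumulated. Since $I'$ fixes $x$ and $u$, either $u=x$ or $L_I(x,u)=1$. If $I_u$ is weakly positive, then it is torsion-low by Proposition~\ref{P:criteria}~b), and we take $w=u$.

Suppose that $I_u$ is not weakly positive. Then $u\neq x$. Choose a maximal isotopy $I''$ that fixes $u$ and satisfies $L_{I''}=L_I$, and a transverse foliation $\F''$. By the mirror version of Lemma~\ref{L:read}, $u$ is a source of $\F''$. Since $L_{I''}(u,x)=1$, Lemma~\ref{L:winding}~ii), with $x$ in the role of $y$, gives a singularity $w$ of $\F''$ that is neither a sink nor a source and satisfies $L_I(w,x)>0$. By Lemma~\ref{L:read} and its mirror version, $I_w$ is weakly negative and weakly positive. It is torsion-low by Proposition~\ref{P:criteria}~a).
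\end{proof}

When there is only one fixed point, one may have to change the class of the isotopy.

\begin{proposition}\label{P:first}
If $f$ has a fixed point, then some identity isotopy of $f$ fixes a point at which it is torsion-low.
\end{proposition}

\begin{proof}
By \eqref{E:choice}, it is enough to find a torsion-low local isotopy at some fixed point. If $f$ has two fixed points, compose an identity isotopy with a loop of complex affine maps so that it fixes both, and apply Proposition~\ref{P:plane}.

Suppose that $\Fix(f)=\{z\}$. Choose $y\neq z$ and a closed topological disk $B\not\ni z$, with boundary of zero area, whose interior contains $y$ and $f(y)$. By the Oxtoby--Ulam theorem \cite[Theorem 2]{OU}, the area on $B$ is homeomorphic to a multiple of the Lebesgue measure on a square. So there is an area preserving homeomorphism $h$, supported in $B$, that sends $f(y)$ to $y$. The map $g=h\circ f$ coincides with $f$ near $z$, it fixes $y$, and all its fixed points other than $z$ lie in $B$.

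Let $G$ be an identity isotopy of $g$, and take an integer $n>\max_B|L_G(z,\cdot)|$. A maximal isotopy $G'$ of $g$ that fixes $z$ and satisfies $L_{G'}=L_G+n$ has $L_{G'}(z,\cdot)>0$ on $B$. So it fixes only $z$, and by Lemma~\ref{L:winding}~i), $z$ is a sink of its transverse foliations. Thus $J_z^nG_z$ has positive rotation type. Symmetrically, $J_z^{-n}G_z$ has negative rotation type. Let $m<n$ be the largest integer such that $J_z^mG_z$ is weakly negative. Then $J_z^{m+1}G_z$ has positive rotation type (by Lemma~\ref{L:read} if $m+1<n$). By Proposition~\ref{P:criteria}~c), $J_z^mG_z$ is torsion-low, and it is also a local isotopy of $f$.
\end{proof}

\section{The existence of a torsion-low maximal isotopy}\label{S:existence}

Now $f$ is an area preserving homeomorphism of $M$, isotopic to the identity. Let $\I_0$ be the set of pairs $(X,I)\in\I$ for which $I$ is torsion-low at all points of $X$. We prove the relative version of the theorem \cite[Theorem 5.1]{Yan}. Theorem~\ref{T:main} is the case $X=\emptyset$.

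\begin{theorem}\label{T:relative}
Every $(X,I)\in\I_0$ has an extension $(\Fix(I'),I')$ where $I'$ is a torsion-low maximal isotopy.
\end{theorem}

We deduce it from two propositions, which are proved afterwards.

\begin{proposition}\label{P:chain}
Every non-empty totally ordered family in $\I_0$ has an upper bound in $\I_0$.
\end{proposition}

\begin{proposition}\label{P:step}
Let $(X,I)\in\I_0$, and suppose that some $x\in\Fix(f)\setminus X$ has a trajectory that is contractible in $M\setminus X$. Then $(X,I)$ has an extension $(X\cup\{w\},I')\in\I_0$ with $w\notin X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:relative}]
By Proposition~\ref{P:chain} and Zorn's lemma, $(X,I)$ has an extension $(X',I')$ that is maximal in $\I_0$. By Proposition~\ref{P:step}, no point of $\Fix(f)\setminus X'$ has a trajectory along $I'$ that is contractible in $M\setminus X'$. So $\Fix(I')=X'$, and $I'$ is maximal and torsion-low.
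\end{proof}

We call $X$ \emph{exceptional} if $M$ is a plane and $X=\emptyset$, or if $M$ is a sphere and $\#X\leq1$.

\begin{lemma}\label{L:persist}
Let $(Y,I')\in\I$.
\begin{itemize}
\item[i)] The isotopy $I'$ is torsion-low at every non-isolated point of $Y$.
\item[ii)] If $(Y,I')$ is an extension of $(X,I)\in\I_0$ and $X$ is not exceptional, then $I'$ is torsion-low at every point of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
At a non-isolated point of $Y$, the isotopy $I'$ is accumulated. Lift $I'$ to the universal cover of $M$ or, if $M$ is a sphere, remove another point of $Y$. We are then in a plane, and Proposition~\ref{P:criteria}~a) gives i).

For ii), it remains to consider an isolated point $z$ of $X$. Since $X$ is not exceptional, a small circle about $z$ has infinite order in the fundamental group of its component of $M\setminus X$. The trajectories along $I$ and $I'$ of a point near $z$ are homotopic in $M\setminus X$, so $I'\sim I$ at $z$.
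\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:chain}]
Let $(X_\alpha,I_\alpha)$ be the family. If one of the sets $X_\alpha$ contains all the others, the corresponding pair is an upper bound. If not, we may discard the pairs with $\#X_\alpha<3$. By Proposition~\ref{P:BCLR}~i), the set $Y=\overline{\bigcup X_\alpha}$ is fixed by an identity isotopy $I'$, and $(Y,I')$ is an upper bound by Proposition~\ref{P:BCLR}~iii). Every isolated point of $Y$ belongs to some $X_\alpha$, so $(Y,I')\in\I_0$ by Lemma~\ref{L:persist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:step} when $X$ is not exceptional]
By Proposition~\ref{P:BCLR}~iv), we may suppose that $I$ fixes $x$. Let $N$ be the component of $M\setminus X$ that contains $x$, let $\pi:D\to N$ be its universal cover, and let $\widehat x\in\pi^{-1}(x)$. We construct a plane $P\supset D$ and an isotopy $\widehat I$ of $P$ that lifts $I$ on $D$, is the identity outside $D$, and fixes $\widehat x$ and at least one other point.
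\begin{itemize}
\item[-] If $N$ is not simply connected, take $P=D$ and let $\widehat I$ be the lift of $I|_N$ starting at the identity. It fixes all the lifts of $x$.
\item[-] If $N$ is simply connected, let $P$ be the universal cover of $M$ or, if $M$ is a sphere, the complement of one point of $X$. Identify $D$ with a component of the preimage of $N$ in $P$. Since $X$ is not exceptional, $D\neq P$. The lift of $I$ to $P$ preserves $D$ and fixes $\partial D$ pointwise, because $\partial D$ lies over $X$. Let $\widehat I$ be equal to this lift on $D$ and to the identity elsewhere.
\end{itemize}
The time one map of $\widehat I$ preserves the lifted area. By Proposition~\ref{P:plane}, it has a fixed point $\widehat w$ such that $\widehat I_{\widehat w}$ is torsion-low, and $\widehat w=\widehat x$ or $L_{\widehat I}(\widehat x,\widehat w)\neq0$. Since $\widehat I$ fixes $\widehat x$ and all the points outside $D$, we have $\widehat w\in D$.

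So $w=\pi(\widehat w)$ is a fixed point of $f$ whose trajectory is contractible in $N$. Let $I'$ be given by Proposition~\ref{P:BCLR}~iv). The construction above applies to every isotopy of the homotopy from $I$ to $I'$. It yields a homotopy from $\widehat I$ to an isotopy $\widehat{I'}$ that fixes $\widehat w$, and which therefore represents $\widehat I_{\widehat w}$. As $\pi$ locally conjugates $\widehat{I'}$ to $I'$, the isotopy $I'$ is torsion-low at $w$. It is torsion-low on $X$ by Lemma~\ref{L:persist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:step} when $X$ is exceptional]
Here $M\setminus X$ is simply connected, so every $(Y,I')\in\I$ with $Y\supset X$ is an extension of $(X,I)$. As before, we may suppose that $I$ fixes $x$.

Suppose that $X=\emptyset$. If $M$ is a plane, apply Proposition~\ref{P:first}. If $M$ is a sphere, $x$ cannot be the only fixed point, by \eqref{E:sphere}; apply Proposition~\ref{P:first} in the plane $M\setminus\{x\}$.

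It remains to treat the sphere with $X=\{p\}$. The results of Section~\ref{S:local} apply at $p$ in the plane $M\setminus\{x\}$, and at $x$ in the plane $M\setminus\{p\}$. For each $k\in\mathbb{Z}$, use \eqref{E:choice} to choose a maximal isotopy $I_k$ that fixes $p$ and $x$ and satisfies $I_k\sim J_p^kI$ at $p$. Let $\F_k$ be a transverse foliation of $I_k$. A positive turn about $p$ is a negative turn about $x$, so $I_{k+1}\sim J_x^{-1}I_k$ at $x$.

Suppose that some $I_k$ is torsion-low at $p$ and fixes a third point. Proposition~\ref{P:plane}, applied to $I_k$ in $M\setminus\{p\}$, gives a point $w$. Proposition~\ref{P:BCLR}~iv) then gives an isotopy $I'$ that fixes $w$ and is homotopic to $I_k$ relatively to $p$. It is torsion-low at $p$ and at $w$, and we are done. In view of \eqref{E:sphere}, we may therefore assume:
\begin{itemize}
\item[$(*)$] if $I_k$ is torsion-low at $p$, then $\Fix(I_k)=\{p,x\}$, one of these points is a sink of $\F_k$, and the other is a source.
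\end{itemize}
In particular $p$ is an isolated singularity of every $\F_k$, by Lemma~\ref{L:persist}~i). Since $I$ is torsion-low at $p$, the isotopy $I_1$ is weakly positive and $I_{-1}$ is weakly negative at $p$. By Lemmas~\ref{L:monotone} and~\ref{L:gradient}~i), $p$ is a sink of $\F_2$ and a source of $\F_{-2}$. Choose $k$ such that $p$ is a sink of $\F_{k+1}$ but not of $\F_k$.

By Lemma~\ref{L:read} and Proposition~\ref{P:criteria}~c), $I_k$ is torsion-low at $p$. By $(*)$, $p$ is a source and $x$ is a sink of $\F_k$. Then $I_{k+1}$ is torsion-low at $p$ by Proposition~\ref{P:criteria}~b), so $x$ is a source of $\F_{k+1}$ by $(*)$. Thus, at $x$, the isotopy $I_k$ has positive rotation type and $J_x^{-1}I_k$ has negative rotation type. By Proposition~\ref{P:criteria}~b), $(\{p,x\},I_k)\in\I_0$.
\end{proof}

\section{Examples}\label{S:examples}

Let $\tau:[0,\infty)\to\mathbb{R}$ be continuous with $\tau(0)=5/2$, and let $I$ be the area preserving isotopy $f_t(z)=e^{2\pi it\tau(|z|)}z$ of $\mathbb{C}$. The origin is an isolated fixed point of $f_1$, and the radial foliation shows that $J_0^{-2}I$ has positive rotation type there. By Lemma~\ref{L:monotone}, $J_0^{-1}I$ does not have negative rotation type, so $I$ is not torsion-low at $0$.

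\begin{example}[The point $y$ is needed in Proposition~\ref{P:plane}]
If $\tau$ is constant, $0$ is the only fixed point, so no class $I_w$ is torsion-low.
\end{example}

\begin{example}[One cannot always take $w=x$]
If $\tau(r)=5/2-r$, then $I$ fixes $x=0$ and $y=5/2$. The isotopy defined by $\tau-1$ fixes the circle of radius $3/2$ pointwise. For $w$ on this circle, $L_I(0,w)=1$ and $J_w^{-1}I_w$ is accumulated. So $I_w$ is torsion-low, by Lemma~\ref{L:monotone} and Proposition~\ref{P:criteria}~b).
\end{example}

\end{document}
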